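# The finite Hardy–Carleman expansion diverges unless p = 2: sharp Gevrey bounds and power-saving remainders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that the best constant in the $N$-term Hardy inequality for a power mean has an expansion to every fixed order in $1/\log N$. He left open whether the series converges, is Gevrey-1, or is Borel summable. We prove a Gevrey-1 remainder bound, valid for all orders at once. Truncation near order $2\log N$ then gives an error that is a negative power of $N$. For Carleman's inequality and for negative exponents we find this error asymptotically. We also determine the large-order growth of the coefficients. The series converges for the $\ell^2$ Hardy inequality. For every other power mean it diverges factorially and is not Borel summable along the positive axis.

## 1. Introduction

For $q>-1$ let $P$ be the power mean of exponent $q/(1+q)\in(-\infty,1)$, and put
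$$\lambda_N(q)=\sup_{a_k>0}\frac{\sum_{n\le N}P(a_1,\dots,a_n)}{\sum_{n\le N}a_n}.$$
For $q=0$ this is the finite Carleman constant. For $q=1/(p-1)>0$ it is the best constant in the finite $\ell^p$ Hardy inequality. Its limit is $\Lambda_*=(1+q)^{(1+q)/q}$. Formulas at $q=0$ are understood by continuity. Write
$$\delta_N=\Lambda_*-\lambda_N,\qquad y_*=1+q.$$

### Known results

The leading term of $\delta_N$ is due to de Bruijn [2] for $q=0$, to Wilf [12] for $p=2$, and to Ackermans [1] for $p>1$; see also Gao [5]. Gadjev [4] recently gave two-sided bounds of order $(\log N)^{-2}$, with explicit almost extremal sequences, for $p>2$. For $p=2$, Štampach [11] obtained an expansion to all orders from a hypergeometric formula; see also [3].

The best result for general $q$ is that of Huang [7, Theorem 1.2]. There are unique real-analytic functions $\kappa(q)$ and $A_j(q)$, with $A_2=2\pi^2y_*\Lambda_*$ and $A_3=0$, such that for each fixed $L$, locally uniformly in $q$,
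$$\delta_N=\sum_{j=2}^L\frac{A_j}{(\log N+\kappa)^j}+O_L\big((\log N)^{-L-1}\big).\tag{1.1}$$
The dependence on $L$ is not estimated there. Convergence, Gevrey bounds, factorial growth and Borel summability are listed as open in [7, §8].

### New results

Put
$$X_N=\log\big(N+\tfrac12\big)+\kappa,\qquad \mathcal R_{N,L}=\delta_N-\sum_{j=2}^L\frac{A_j}{X_N^j},\qquad \mathcal E_N=\frac1{N^2}\int_{1/N}^1y^{q-1}dy.$$
Thus $\mathcal E_N$ has order $N^{-2}$, $N^{-2}\log N$ or $N^{-2-q}$ according as $q>0$, $q=0$ or $q<0$.

**Theorem 1.** *Let $Q\subset(-1,\infty)$ be compact. There are $C,N_0$, depending only on $Q$, such that for all $q\in Q$, $j\ge4$, $N\ge N_0$ and $L\ge2$,*
$$|A_j|\le C\,\frac{(j-4)!}{2^j},\qquad |\mathcal R_{N,L}|\le C\,\frac{(L-2)!}{2^LX_N^{L+1}}+C\,\frac{\mathcal E_N}{X_N^3}.$$
*In particular, if $L=2\log N+O(1)$, then*
$$\mathcal R_{N,L}=O\big(N^{-2}(\log N)^{-5/2}+\mathcal E_N(\log N)^{-3}\big).\tag{1.2}$$

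For fixed $L$ this gives (1.1). For $q\le0$ we can identify the error in (1.2).

**Theorem 2.** *Fix $q$, and let $N\to\infty$ with $L=2\log N+O(1)$. Then*
$$\mathcal R_{N,L}\sim-\frac{e\pi^2}{3N^2(\log N)^2}\quad(q=0),\qquad \mathcal R_{N,L}\sim-\frac{2A_2\,\zeta(-1-q)}{q\Lambda_*^q\,N^{2+q}(\log N)^3}\quad(-1<q<0).$$

Next let $B_0(y)=1+y\big((y/\Lambda_*)^q-1\big)/q$. Let $W:(0,\infty)\to(0,y_*)$ be the inverse of $y\mapsto\int_0^y d\eta/B_0(\eta)$. It extends holomorphically to a right half-plane (§6). For large $c$ define
$$S(q)=-\frac1{16\pi i}\int_{c-i\infty}^{c+i\infty}e^{2\sigma}\,\frac{d^3}{d\sigma^3}\,\frac{B_0''(W(\sigma))}{B_0(W(\sigma))}\,d\sigma.$$

**Theorem 3.**

(a) *For every $q\ne1$ there are an integer $m\ge0$ and a real number $\Sigma\ne0$ such that*
$$A_j=\frac{(j-4-2m)!}{2^{\,j-4-2m}}\big(\Sigma\,\mathbf 1_{j\text{ odd}}+o(1)\big)\qquad(j\to\infty).$$
*The Borel transform $\sum A_ju^{j-1}/(j-1)!$ has radius of convergence $2$ and is singular at $u=2$ and $u=-2$.*

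(b) *We have $m=0$ exactly when $S(q)\neq0$, and then $\Sigma=-A_2e^{2\kappa}S(q)/12$. The function $S$ is real analytic on $(-1,\infty)$ and positive on $(-1,1)$.*

(c) *The series $\sum A_jX^{-j}$ converges for large $X$ if and only if $q=1$, that is, $p=2$.*

So the coefficient bound in Theorem 1 is sharp up to a constant for Carleman's inequality, for all negative exponents, for all $p>2$, and for all $p\in(1,2)$ outside a discrete set. We do not determine that set. For $q\ne1$ and odd $L=2\log N+O(1)$, the single term $A_LX_N^{-L}$ has order $N^{-2}(\log N)^{-7/2-2m}$. Hence the exponent $2$ in (1.2) cannot be increased.

### Method

Comparing a shooting recurrence with a flow goes back to de Bruijn, and we use the recurrence in Huang's form. We observe that it is a symmetric splitting scheme, and we correct it by a change of variable, as in geometric numerical integration [6]. The main step follows the $n$-th point of the orbit for complex parameters, on a disc of essentially maximal size. Divergence is then governed by an obstruction to solving a linear differential equation. This obstruction is analogous to the periods in the theory of saddle-node unfoldings [10].

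## 2. The recurrence

Put $\Lambda=\Lambda_*-\delta$ and
$$K(y)=y\,\frac{(y/\Lambda)^q-1}{q},\qquad B=1+K,\qquad F(y)=\int_0^y\frac{d\eta}{B(\eta)}.$$
We usually suppress the dependence on $\delta$; at $\delta=0$ we have $B=B_0$. Primes on these functions denote $y$-derivatives. Direct calculation gives $K(0+)=0$, $B''=(1+q)\Lambda^{-q}y^{q-1}$, and
$$B=\frac{\delta}{\Lambda_*}+\frac{(y-y_*)^2}{2y_*}+O\big(|\delta|^2+|\delta||y-y_*|+|y-y_*|^3\big).\tag{2.1}$$
Thus $B_0$ is convex and $y_*$ is its only zero in $[0,\infty)$. Also $B>0$ on $[0,\infty)$ when $\delta>0$.

Let $\phi_t$ and $\psi_t$ be the flows of $\dot y=-B(y)$ and $\dot y=-K(y)$. The flow $\psi_t$ multiplies $((\Lambda/y)^q-1)/q$ by $e^{-t}$. Therefore Huang's shooting recurrence can be written as
$$y_1=\Lambda,\qquad y_{n+1}=\psi_{h_n}(y_n-1/n),\qquad h_n=\log(1+1/n).\tag{2.2}$$
We use two facts from [7, Theorem 1.1 and Lemma 3.3]. The limits are locally uniform in $q$.

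* **(H1)** We have $0<\delta_N\to0$. For $\delta=\delta_N$, the orbit satisfies $y_n>1/n$ for $n<N$, and $y_N=1/N$.
* **(H2)** For $\delta=0$, we have $y_n>1/n$ for all $n$, and $(y_n-y_*)\log n\to2y_*$.

The local constructions below are holomorphic in $q$ near any real $q>-1$. After covering $Q$ by finitely many small intervals, the constants in §§2–5 are therefore uniform on $Q$.

Put $x_n=y_n-1/(2n)$. With $h=h_n$, the recurrence becomes
$$x_{n+1}=\psi_h(x_n-\alpha)-\beta,\qquad \alpha=\frac1{2n}=\frac{e^h-1}2,\quad \beta=\frac1{2n+2}=\frac{1-e^{-h}}2.\tag{2.3}$$
The right side agrees with $\phi_h(x_n)$ through order $h^2$. The coefficients of $h^3$ in these two expressions are, respectively,
$$-\tfrac16+\tfrac14K'-\tfrac18K''-\tfrac14(KK')'-\tfrac16K(KK')'\qquad\text{and}\qquad-\tfrac16B(BB')'.$$
Introduce the operator
$$\mathcal Lg=Bg'+(2-B')g.$$
Subtracting the two coefficients, we get, uniformly for complex $(x_n,\delta)$ near $(y_*,0)$,
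$$x_{n+1}=\phi_{h_n}(x_n)+n^{-3}E(x_n)+O(n^{-4}),\qquad E=\tfrac1{12}\mathcal L(B'-1)-\tfrac1{24}B''.\tag{2.4}$$

A *corrector* is a holomorphic germ $g(y,\delta)$ at $(y_*,0)$, real for real arguments, such that $B^2$ divides $\mathcal Lg-E$. Given a corrector, put
$$\rho=(\mathcal Lg-E)/B,$$
so that $\rho=O(|B|)$.

Correctors exist. Indeed, $\mathcal L$ preserves the ideal $(B^2)$. By Weierstrass division, the quotient by this ideal is free of rank four over the germs in $\delta$. At $\delta=0$, the operator $\mathcal L-2$ raises the order of vanishing at $y_*$, so it is nilpotent on the quotient. Hence $\mathcal L$ is invertible on the quotient for small $\delta$.

**Fix any corrector**, and put $z_n=x_n+n^{-2}g(x_n)$. We have
$$(n+1)^{-2}g(x_{n+1})=n^{-2}g-n^{-3}(2g+Bg')+O(n^{-4}),$$
$$\phi_{h_n}(z_n)=\phi_{h_n}(x_n)+n^{-2}g-n^{-3}B'g+O(n^{-4}),$$
with the functions on the right evaluated at $x_n$. So (2.4) gives
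$$z_{n+1}=\phi_{h_n+n^{-3}\rho(z_n)}(z_n)+O(n^{-4}).\tag{2.5}$$

## 3. The flow for complex $\delta$

Fix a small $r\in(0,y_*/8)$ such that $g$ and $\rho/B$ are holomorphic for $|y-y_*|\le4r$, $|\delta|\le r^2$. In this region $B=O(r^2)$ and $B'=O(r)$. Since $\partial_\tau B(\phi_\tau y)=-(B'B)(\phi_\tau y)$, we may also assume that
$$|\phi_\tau y-y|<r,\qquad |B(\phi_\tau y)-B(y)|\le\tfrac12|B(y)|\qquad(|y-y_*|<3r,\ \tau\in\mathbb C,\ |\tau|\le2).\tag{3.1}$$

Weierstrass preparation gives $B=U\cdot((y-y_c)^2+e_0)$, where $U$ is a unit and $y_c,e_0$ are holomorphic in $\delta$. Let $\mu+2\nu(y-y_c)$ be the remainder of $1/U$ on division by this quadratic. With $v=(y-y_c)/\mu$ and $\epsilon=e_0/\mu^2$, we obtain
$$\frac{dy}B=\frac{1+2\nu v}{v^2+\epsilon}\,dv+dH(v),\tag{3.2}$$
where $H$ is holomorphic in $(v,\delta)$. By (2.1), $\mu(0)=2y_*$ and $\epsilon=\delta/(2y_*\Lambda_*)+O(\delta^2)$.

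We use the parameter $T$ defined by $\epsilon=\pi^2/T^2$. Then $\delta=\delta(T)$ is even and holomorphic near $T=\infty$, and
$$\delta(T)=A_2T^{-2}+O(T^{-4}),\qquad A_2=2\pi^2y_*\Lambda_*.\tag{3.3}$$
Domains of the form $|T|>R$ always include $\infty$. For $t\ge0$ put
$$d(t,T)=1+\min(t,\ |T-t|,\ |T+t|).$$
Changing $t$ and $T$ by $O(1)$ changes $d$ by a bounded factor.

**Lemma 4.** *There are a constant $C_0$ and a holomorphic solution $Y(t,T)$ of $\partial_tY=-B(Y)$ on*
$$\operatorname{Re}t>0,\qquad|\operatorname{Im}t|<2,\qquad|T|>\operatorname{Re}t+C_0.$$
*It is even in $T$, real for real arguments, and satisfies*
$$|Y-y_*|<2r,\qquad|B(Y)|\asymp d(\operatorname{Re}t,T)^{-2}.\tag{3.4}$$
*Also $Y(t,\infty)-y_*\sim2y_*/t$ as $t\to+\infty$. There is a holomorphic germ $J$ at $0$ such that, for real $t$ and finite $T>0$,*
$$F(Y(t,T))=T+J(\delta)-t.\tag{3.5}$$

*Proof.* We may assume $\operatorname{Re}T\ge0$. Put $\omega=\pi/T$ and substitute $v=\omega\cot\omega s$, so that $v^2+\epsilon=(\omega/\sin\omega s)^2$. Let $d_s=\min(|s|,|s-T|,|s+T|)$. For $|s|\le\frac32|T|$ we have
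$$\frac{\sin\omega s}{\omega}=s\Big(1-\frac{s^2}{T^2}\Big)U_1(s/T),\tag{3.6}$$
where $U_1$ is a fixed zero-free holomorphic function on the open disc of radius $2$. Hence $|\sin(\omega s)/\omega|\asymp d_s$, and $|v|+|\omega|=O(1/d_s)$. By (3.2), the differential equation becomes
$$\dot s=\big(1+2\nu v+(v^2+\epsilon)H_v\big)^{-1}.$$
Fix $R\ge2$ so large that $d_s\ge R$ implies that (3.2) is valid, $|y-y_*|<r$, and $|\dot s-1|\le\frac12$.

Start at $s(0)=s_0=2R$. The initial value $v_0=\omega\cot\omega s_0$ is holomorphic in $\delta$. Follow the solution in real time as long as $d_s\ge R$ and $|s|\le\frac32|T|$. Integration gives
$$t=s-s_0+2\nu\log\frac{\sin\omega s}{\sin\omega s_0}-H(v)+H(v_0).$$
Since $\operatorname{Re}s$ is strictly increasing, the arguments of $s$, $s-T$ and $s+T$ each change by at most $2\pi$. By (3.6), the logarithm is therefore $\log d_s+O(1)$. Thus
$$|s-t|\le C\log d_s.\tag{3.7}$$

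If $d_s=R$, then $|s-T|=R$, because $\operatorname{Re}s\ge2R$. This forces $|T|-t\le R+C\log R$. If $|s|=\frac32|T|$, then $\frac32|T|-t\le C\log(\frac32|T|)$. Neither can happen when $|T|>t+C_0$ and $C_0$ is large. So the solution exists throughout this range.

By (3.7), $d_s\asymp d(t,T)$. Since $|B|\asymp|v^2+\epsilon|$, this proves (3.4) for real $t$. The extension to complex $t$ follows from (3.1). For $T=\infty$ we have $y-y_*=2y_*/s$ and $s\sim t$.

Finally, for $T>0$ the integral of (3.2) from $-v_0$ to $v_0$ is $T-2s_0+H(v_0)-H(-v_0)$. The integral of $dy/B$ from $y=0$ to the point $v=-v_0$ is holomorphic in $\delta$, because $B$ stays away from zero there. This proves (3.5). ∎

## 4. The orbit for complex $\delta$

**Lemma 5.** *There are $n_0,C_1$ such that for each $n\ge n_0$ the following holds on $|T|>\log n+C_1$. For $n_0\le k\le n+1$,*
$$z_k=Y(\log k+\theta_k(T),T),$$
*where the functions $\theta_k$ are holomorphic, even, real for real $T$, and uniformly bounded. Moreover,*
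$$\theta_{n+1}-\theta_n=n^{-3}\rho(z_n)+O(n^{-4}\log^2n)=O\big(n^{-3}d(\log n,T)^{-2}\big).\tag{4.1}$$

*Proof.* Take $n_0$ large. By (H2) and Lemma 4, at $T=\infty$ we have $z_{n_0}=Y(\log n_0+\theta^0,\infty)$ for a real $\theta^0$ with $|\theta^0|\le\frac12\log n_0$. By (H2), $z_{n_0}$ is holomorphic near $\delta=0$. The implicit function theorem gives $\theta_{n_0}(T)$ with $|\theta_{n_0}-\theta^0|<\frac14$ for $|T|>C_1$. We take $C_1\ge C_0+|\theta^0|+2$.

Suppose that $\theta_n$ is defined and $|\theta_n-\theta^0|<\frac12$ on $|T|>\log n+C_1$. By (3.4), $|B(z_n)|\ge c(\log n)^{-2}$, with $c$ independent of $n_0$. By (3.1), the map $\tau\mapsto-\phi_\tau(z_n)/B(z_n)$ has derivative within $\frac12$ of $1$ on the unit disc. So (2.5) gives a unique $\tau$ in that disc with $z_{n+1}=\phi_\tau(z_n)$. It is holomorphic in $T$, and
$$\tau=h_n+n^{-3}\rho(z_n)+O(n^{-4}\log^2n).$$
Put $\theta_{n+1}=\theta_n+\tau-h_n$. These increments are $O(n^{-3})$ with a constant independent of $n_0$. For large $n_0$ their total is less than $\frac14$, which closes the induction.

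Evenness and reality follow from uniqueness. The last bound in (4.1) follows from $\rho=O(|B|)$, (3.4), and $d(\log n,T)\le1+\log n$. ∎

We now construct numbers $\kappa$ and $A_j$; in §5 we identify them with those in (1.1). Put
$$\kappa=\lim_n\theta_n(\infty)-J(0),\qquad G_n(T)=J(\delta(T))-\theta_n(T)+\kappa.$$
For real $T>\log n+C_1$, formula (3.5) reads
$$\log n+F(z_n)+\kappa=T+G_n(T).\tag{4.2}$$
Apply Schwarz's lemma in the variable $T^{-2}$ to each increment (4.1), and use $\sum n^{-3}\log^2n<\infty$. For $k=n,n+1$ and $|T|>\log n+C_1+1$, this and Cauchy's estimate give
$$G_k(T)=O(n^{-2}+|T|^{-2}),\qquad G_k'(T)=O(|T|^{-2}).\tag{4.3}$$

Let $C_2$ be a sufficiently large constant, and put $R_n=\log n+C_2$. For $|X|>R_n-1$ and $k=n,n+1$, the contraction principle solves
$$T+G_k(T)=X$$
uniquely in a disc of fixed radius about $X$. The solution $T_k(X)$ is holomorphic. Put $\Delta_k(X)=\delta(T_k(X))$. Subtracting the equations for $k=n$ and $k=n+1$ gives
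$$T_{n+1}-T_n=(1+O(|X|^{-2}))\,(\theta_{n+1}-\theta_n)(T_n).$$
By (3.3), therefore,
$$\Delta_{n+1}(X)-\Delta_n(X)=-\frac{2A_2}{X^3}\big(1+O(|X|^{-1})\big)\,(\theta_{n+1}-\theta_n)(T_n(X)).\tag{4.4}$$

Write
$$\Delta_{n_0}=\sum_{j\ge2}c_jX^{-j},\qquad \Delta_{n+1}-\Delta_n=\sum_{j\ge3}a_{n,j}X^{-j}.$$
Parametrize the circle $|X|=R_n$ by $X=\pm R_ne^{i\tau/R_n}$ with $|\tau|\le\pi R_n/2$. Since $|\operatorname{Im}X|\ge2|\tau|/\pi$, we have
$$d(\log n,X)\ge c(1+|\tau|).\tag{4.5}$$
Cauchy's formula, with (4.1), (4.4) and (4.5), now gives
$$|a_{n,j}|\le Cn^{-3}R_n^{j-4},\qquad |c_j|\le CR_{n_0}^j,\tag{4.6}$$
with $C$ independent of $n$ and $j$. Comparison with $\int_0^\infty e^{-2t}t^kdt$ shows that
$$\sum_{n\ge n_0}n^{-3}(R_n+6)^k\le C\,2^{-k}k!\qquad(k\ge0).\tag{4.7}$$

Define
$$A_j=c_j+\sum_{n\ge n_0}a_{n,j}\qquad(j\ge3).\tag{4.8}$$
By (4.6) and (4.7), $|A_j|\le C2^{-j}(j-4)!$ for $j\ge4$. Since $\Delta_n=A_2X^{-2}+2A_2G_n(\infty)X^{-3}+\cdots$ and $G_n(\infty)\to0$, we have $c_2=A_2$ and $A_3=0$.

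## 5. Proof of Theorems 1 and 2

Let $\delta=\delta_N$, and let $T>0$ be the corresponding parameter. By (H1), $T\to\infty$ as $N\to\infty$. Let $M$ be the largest integer with $R_M\le T-3$. Define $\eta_N$ by
$$X_N=T+G_M(T)+\eta_N.$$

**Lemma 6.** *We have $\eta_N=O(\mathcal E_N)$, uniformly on $Q$. For fixed $q$,*
$$\eta_N\sim-\frac{\log N}{12N^2}\quad(q=0),\qquad\eta_N\sim-\frac{\zeta(-1-q)}{q\Lambda_*^q\,N^{2+q}}\quad(q<0).$$

*Proof.* **Step 1: the remaining orbit.** For $n_0\le n\le M$ the point $x_n$ lies within $3r$ of $y_*$, whereas $x_N=1/(2N)$. Hence $M<N$.

By (4.2), $F(z_M)=O(1)$. Since $\int_0^{y_*}dy/B_0=\infty$, there is a fixed $c>0$ with $y_M<y_*-2c$ for large $N$. On $[0,y_*-c]$ we have $B\asymp1$. As $K$ is bounded and uniformly continuous on $[0,y_*]$, induction using (2.2) gives
$$y_n-y_{n+1}=\frac{B(y_n)+o(1)}n\asymp\frac1n\qquad(M\le n<N).$$
It follows that $\sum_{n=M}^{N-1}1/n=O(1)$, so $M\asymp N$.

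Consider the step $n=N-k$. Put $u=y_n-1/n$ and $\bar u=\psi_h(u)=y_{n+1}$. Then $\bar u\asymp k/N$ and $\bar u\ge1/(n+1)$. Since $K$ is bounded and $K(0+)=0$, we have $\psi_t(u)=(1+o(1))\bar u$ uniformly for $0\le t\le h$. So all points used in the step (2.3) are comparable to $k/N$. If $k/N\to0$, then $u\sim\bar u\sim k/N$.

**Step 2: the error in one step.** Put $f=1/B$ and $e_n=h_n+F(x_{n+1})-F(x_n)$. Use (4.2), the relation $F(z_M)=F(x_M)+O(N^{-2})$, and $Kf=1-f$. Telescoping gives
$$\eta_N=\sum_{n=M}^{N-1}e_n+\int_0^{1/(2N)}Kf\,dy+O(N^{-2}).\tag{5.1}$$
Following the three parts of (2.3), we get exactly
$$e_n=\int_0^hf(\psi_tu)\,dt-\int_0^\alpha f(u+s)\,ds-\int_0^\beta f(\bar u-s)\,ds.$$
With $\chi(t)=f(\psi_tu)$, Taylor's formula turns this into
$$\begin{aligned}e_n={}&\Big[\int_0^h\chi-\alpha\chi(0)-\beta\chi(h)\Big]+\tfrac12\big[\beta^2f'(\bar u)-\alpha^2f'(u)\big]\\&-\tfrac12\int_0^\alpha(\alpha-s)^2f''(u+s)\,ds-\tfrac12\int_0^\beta(\beta-s)^2f''(\bar u-s)\,ds.\end{aligned}$$

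Let $Z$ be the supremum of $1+K'^2+|KK''|$ over the points of this step. We have $f'=-K'f^2$, $f''=-K''+O(Z)$, $\dot\chi=-Kf'$ and $\ddot\chi=K(Kf')'$. Also $\alpha,\beta=h/2\pm h^2/4+O(h^3)$. By the trapezoidal rule and the mean value theorem, both square brackets are $O(h^3Z)$. Hence
$$e_n=\tfrac12\int_0^\alpha(\alpha-s)^2K''(u+s)\,ds+\tfrac12\int_0^\beta(\beta-s)^2K''(\bar u-s)\,ds+O(N^{-3}Z).\tag{5.2}$$

**Step 3: summation.** For $q\ge\frac12$, $K'$ is bounded on $(0,y_*]$. For $q\le\frac12$, we have $|K'|\le C(1+|\log y|)y^{\min(q,0)}$ there. Therefore
$$1+K'^2+|KK''|\le C(1+y^{q-1})$$
uniformly on $Q$. For fixed $q\le0$, the left side is $o(y^{q-1})$ as $y\to0$. In particular
$$|e_{N-k}|\le CN^{-3}\big(1+(k/N)^{q-1}\big),\tag{5.3}$$
and these bounds sum to $O(\mathcal E_N)$. Since $K(y)=\Lambda^{-q}y\int_\Lambda^ys^{q-1}ds$, the integral in (5.1) is also $O(\mathcal E_N)$. This proves the uniform bound.

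Let $q<0$. For fixed $k$, (5.2) gives
$$q\Lambda_*^qN^{2+q}e_{N-k}\to\int_{k-1/2}^{k+1/2}y^{q+1}dy-k^{q+1}.$$
By (5.3), these terms are dominated by $Ck^{q-1}$. With the same normalization, the integral in (5.1) tends to $\int_0^{1/2}y^{q+1}dy$. By Euler–Maclaurin summation, the total is
$$\lim_{k\to\infty}\Big(\frac{(k+1/2)^{q+2}}{q+2}-\sum_{i\le k}i^{q+1}\Big)=-\zeta(-1-q)\neq0.$$

Let $q=0$, so that $K''=1/y$. Then $N^2k\,e_{N-k}$ is bounded, and it tends to $1/24$ when $k\to\infty$ and $k/N\to0$. So $\sum e_n\sim(\log N)/(24N^2)$. The integral in (5.1) is asymptotic to $-(\log N)/(8N^2)$. Adding these proves the lemma. ∎

By Lemma 6 and (4.3), $X:=X_N$ satisfies $X-R_M\to3$. By the definition of $\eta_N$, we have $\delta_N=\Delta_M(X-\eta_N)$. So (3.3) and (4.3) give
$$\delta_N=\Delta_M(X)+(2A_2+o(1))\,\eta_NX^{-3}.\tag{5.4}$$
By (4.8),
$$\Delta_M(X)-\sum_{j=2}^L\frac{A_j}{X^j}=\sum_{j>L}\frac{c_j}{X^j}+\sum_{n_0\le n<M}\ \sum_{j>L}\frac{a_{n,j}}{X^j}-\sum_{n\ge M}\ \sum_{3\le j\le L}\frac{a_{n,j}}{X^j}.\tag{5.5}$$
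The first sum on the right is $O((R_{n_0}/X)^{L+1})$. For $n<M$ we have $X-R_n\ge1$, so
$$\sum_{j>L}R_n^{j-4}X^{-j}=\frac{R_n^{L-3}}{X^L(X-R_n)}\le\frac{2R_n^{L-2}}{X^{L+1}}.$$
For $n\ge M$, put $R=R_n+6\ge X+1$. Then
$$\sum_{3\le j\le L}R_n^{j-4}X^{-j}\le\frac{CR^{L-3}}{X^L(R-X)}\le\frac{CR^{L-2}}{X^{L+1}}.$$
By (4.6) and (4.7), the expression (5.5) is $O\big(2^{-L}(L-2)!\,X^{-L-1}\big)$, uniformly in $L\ge2$. With (5.4), this is the remainder bound of Theorem 1.

For fixed $L$ we have obtained an expansion of the form (1.1) with $A_3=0$. Such an expansion is unique, because shifting $\kappa$ by $s$ changes $A_3$ by $2sA_2$. Hence our $\kappa$ and $A_j$ are Huang's. In particular, they do not depend on the corrector.

If $L=2\log N+O(1)$, Stirling's formula shows that (5.5) is $O(N^{-2}(\log N)^{-5/2})$. This gives (1.2). For $q\le0$ the last term of (5.4) dominates, and Lemma 6 gives Theorem 2. ∎

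## 6. The obstruction to convergence

From now on $q$ is fixed. We ask whether a corrector with $\rho\equiv0$ exists.

### 6.1 A linear functional

Put $w=1-y/y_*$. Then $B_0=y_*V(w)$, where
$$V(0)=V'(0)=0,\qquad V''(w)=(1-w)^{q-1}.$$
Let $D=-B_0\,d/dy=V\,d/dw$, so that $(Df)\circ W=-\frac{d}{d\sigma}(f\circ W)$.

The function $\mathsf w(\sigma)=1-W(\sigma)/y_*$ satisfies $(1/\mathsf w)'=V(\mathsf w)/\mathsf w^2=\frac12+O(\mathsf w)$. Start at any large real $\sigma_0$ and integrate along rays in $\operatorname{Re}\sigma\ge\sigma_0$. As long as $|\mathsf w|\le2\mathsf w(\sigma_0)$, we get
$$\frac1{\mathsf w(\sigma)}=\frac1{\mathsf w(\sigma_0)}+\frac{\sigma-\sigma_0}2\big(1+O(\mathsf w(\sigma_0))\big).\tag{6.1}$$
This in turn implies $|\mathsf w|<2\mathsf w(\sigma_0)$. So $W$ extends holomorphically to the half-plane, (6.1) holds there, and $\mathsf w=O(1/|\sigma|)$.

For a germ $f$ vanishing to order at least two at $y_*$, and large $c$, define
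$$\langle f\rangle=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}e^{2\sigma}f(W(\sigma))\,d\sigma.$$
This is independent of $c$, and integration by parts gives $\langle Df\rangle=2\langle f\rangle$. Since $D$ raises the order at $y_*$, the rule $\langle f\rangle=2^{-i}\langle D^if\rangle$, with $i$ large, extends the functional to all meromorphic germs. Write $\mathcal L_0$ for $\mathcal L$ at $\delta=0$. Since $\mathcal L_0g/B_0=(2-D)(g/B_0)$, we have
$$\langle1\rangle=0,\qquad\langle(2-D)f\rangle=0,\qquad\langle\mathcal L_0g/B_0\rangle=0,\qquad S(q)=\langle B_0''/B_0\rangle.\tag{6.2}$$
The value $W(\sigma_0)$ is holomorphic in $q$, and the half-plane estimate persists for nearby complex $q$. Hence $S$ is real analytic.

**Lemma 7.** *We have $\langle w^k\rangle>0$ for all large integers $k$.*

*Proof.* The number is real by symmetry. Choose $\sigma_0$ with $\mathsf w(\sigma_0)=4/k$, and integrate on $\sigma=\sigma_0+iu\sqrt k$. By (6.1), the integrand divided by its value at $\sigma_0$ is
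$$e^{2iu\sqrt k}\Big(1+\frac{2iu}{\sqrt k}\big(1+O(1/k)\big)\Big)^{-k}.$$
This tends to $e^{-2u^2}$. Its modulus is at most $C(1+4u^2/k)^{-k/2}\le C/(1+2u^2)$. Dominated convergence proves the claim. ∎

Fix such a $k\ge2$.

**Lemma 8.** *There are a corrector $g$ and a holomorphic germ $\Omega(\delta)$ such that*
$$\rho=\Omega(\delta)\,B\,w^k/B_0,\qquad \Omega(0)\langle w^k\rangle=S(q)/24.$$

*Proof.* For small $r_1>0$, let $\mathcal A$ be the Banach algebra of series $\sum f_iw^i$ with $\sum|f_i|r_1^i<\infty$. Let $\mathcal A^1=\{g:g'\in\mathcal A\}$.

The map $g\mapsto B_0g'$ from $\mathcal A^1$ to $\mathcal A$ has the constants as kernel and $w^2\mathcal A$ as range. So it has Fredholm index $-1$. The inclusion $\mathcal A^1\subset\mathcal A$ is compact, so $\mathcal L_0$ also has index $-1$. It is injective, because $\mathcal L_0-2$ raises the order of vanishing.

Consider the map
$$\mathcal A^1\oplus\mathbb C\to\mathcal A,\qquad(g,\Omega)\mapsto\mathcal Lg-\Omega B^2w^k/B_0.$$
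At $\delta=0$ it has index $0$, and it is injective by (6.2) and Lemma 7. So it is invertible for small $\delta$, with holomorphic inverse. Let $(g,\Omega)$ be the preimage of $E$; it is real for real arguments by uniqueness. At $\delta=0$, (2.4) and (6.2) give $\Omega(0)\langle w^k\rangle=-\langle E/B_0\rangle=S(q)/24$. ∎

### 6.2 The range $-1<q<1$

We use Kaluza's theorem [9]: if $b_i>0$ and $b_{i+1}/b_i$ is nondecreasing, then
$$\frac1{\sum_{i\ge0} b_iw^i}=\frac1{b_0}-\sum_{i\ge1}\gamma_iw^i\qquad\text{with all }\gamma_i\ge0.$$
Its application to a quotient follows Jurkat [8].

**Proposition 9.** *If $-1<q<1$, then $S(q)>0$.*

*Proof.* Put $a=1-q\in(0,2)$. The Taylor coefficients of $V$ are $V_i=(a)_{i-2}/i!>0$ for $i\ge2$, where $(a)_n$ is the rising factorial. So $D$ preserves power series in $w$ with nonnegative coefficients.

Let $f$ be such a series, vanishing to order at least two. Then $f\circ W$ is completely monotone on a half-line. It is holomorphic and $O(|\sigma|^{-2})$ on a half-plane, so it is the Laplace transform of a continuous function. That function has the value $\langle f\rangle$ at $2$. By Bernstein's theorem and uniqueness of Laplace transforms, $\langle f\rangle\ge0$.

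Since $\langle f\rangle=\frac12\langle Df\rangle$, the same inequality holds for any holomorphic germ $f=\sum f_iw^i$ with $f_i\ge0$ for $i\ge1$. Applying it to $f-f_kw^k$ and using Lemma 7, we obtain
$$f_i>0\text{ for all }i\ge1\quad\Longrightarrow\quad\langle f\rangle>0.\tag{6.3}$$

Now let $l(w)=\frac12+\frac{2a-1}4w$ and $P=V''-(2+V')l$. Then $P=O(w^2)$, and
$$\frac{V''}V=\frac PV+(2-D)\frac lV+l'.$$
By (6.2), $y_*^2S(q)=\langle V''/V\rangle=\langle P/V\rangle$. For $i\ge2$, the coefficient of $w^i$ in $P$ is $\xi_iV_i$, where
$$\xi_i=(a+i-2)\big(a+i-\tfrac32\big)-\tfrac{2a-1}4\,i,\qquad\xi_{i+1}-\xi_i=\tfrac32a+2i-\tfrac94>0.$$
The ratios $V_{i+1}/V_i=1-(3-a)/(i+1)$ increase. So Kaluza's theorem applies to $b_i=V_{i+2}$, and $\gamma_1=b_1/b_0^2>0$. For $n\ge1$ we have $b_n/b_0=\sum_{i=1}^n\gamma_ib_{n-i}$. Hence the coefficient of $w^n$ in $P/V$ is
$$\sum_{i=1}^n\gamma_i\,(\xi_{n+2}-\xi_{n+2-i})\,b_{n-i}>0.$$
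Now (6.3) applies. ∎

### 6.3 The range $q>1$

**Proposition 10.** *If $q>1$, then $\Omega$ is not identically zero.*

*Proof.* Suppose $\Omega\equiv0$. By (2.4), the equation $\mathcal L\Gamma=B''$ then has a holomorphic solution on a fixed disc about $y_*$, for all small $\delta$. We obtain a contradiction by continuing in the parameter.

Let $\varphi_1=\pi/(q+1)$. For $0<\varphi<\varphi_1$ define $\varrho>0$ and $\Lambda>0$ by
$$\varrho=\frac{q\sin(q+1)\varphi}{\sin q\varphi},\qquad\Lambda^{-q}\varrho^{q+1}=\frac{q\sin\varphi}{\sin q\varphi}.$$
As $\varphi\to0$, we have $\varrho\to y_*$ and $\Lambda\to\Lambda_*$. In the variable $z=y/\varrho$, the function $B$ becomes
$$b(z)=\frac{\sin q\varphi-z\sin(q+1)\varphi+z^{q+1}\sin\varphi}{\sin q\varphi}.$$
After multiplying $\Gamma$ by a constant, the equation becomes
$$b\,\Gamma'+(2\varrho-b')\Gamma=2\varrho z^{q-1},\tag{6.4}$$
where primes now denote $z$-derivatives. Both $b$ and $\varrho$ extend analytically to $\varphi=\varphi_1$, where $\varrho=0$ and $b=1+z^{q+1}$.

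For $0<\varphi\le\varphi_1$, the function $b$ vanishes at $z_\pm=e^{\pm i\varphi}$, and $b'(z_\pm)=\varrho-(q+1)/z_\pm$ is not real. There is no zero on the open arc $\{e^{i\vartheta}:|\vartheta|<\varphi\}$. Indeed, $b(1)>0$. Elsewhere on this arc $\operatorname{Im}b\ne0$, because $\sin((q+1)\vartheta)/\sin\vartheta$ is strictly decreasing on $(0,\varphi_1]$.

Seek a solution $\sum_n\Gamma_n(z-z_\pm)^n$ of (6.4). In the equation of order $n$, the coefficient of $\Gamma_n$ is $2\varrho+(n-1)b'(z_\pm)$. For $\varphi<\varphi_1$ this never vanishes, so the formal solution is unique. Its first coefficients are
$$\Gamma_0=\frac{2\varrho z_\pm^{q-1}}{2\varrho-b'(z_\pm)},\qquad\Gamma_1=(q-1)z_\pm^{q-2}+\frac{b''(z_\pm)z_\pm^{q-1}}{2\varrho-b'(z_\pm)}.$$
Both extend analytically to $\varphi_1$. For $n\ge2$ the divisors have modulus at least $cn$, uniformly in a complex neighbourhood of any $\varphi\in(0,\varphi_1]$. The Frobenius majorant argument at a regular singular point therefore gives solutions $\Gamma_\pm$ that are jointly holomorphic in $(z,\varphi)$. Continue them along the arc to $z=1$. The difference $\Gamma_+(1)-\Gamma_-(1)$ is then analytic in $\varphi\in(0,\varphi_1]$.

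By our assumption and uniqueness, this difference vanishes for small $\varphi$. Hence it vanishes identically.

At $\varphi_1$, however, (6.4) says that $\Gamma_\pm/b$ is constant. There $\Gamma_1=-z_\pm^{q-2}$, so $\Gamma_\pm=-z_\pm^{-2}b/(q+1)$. Thus
$$\Gamma_+(1)-\Gamma_-(1)=\frac{4i}{q+1}\sin\frac{2\pi}{q+1},$$
which is nonzero for $q>1$. ∎

## 7. Proof of Theorem 3

### 7.1 Large-order asymptotics for $q\neq1$

Apply §§3–5 with the corrector of Lemma 8. By Propositions 9 and 10,
$$\Omega(\delta)=\Omega_m\delta^m+O(\delta^{m+1})$$
for some $m\ge0$ and real $\Omega_m\ne0$. By Lemma 8, $m=0$ exactly when $S(q)\ne0$. We take $C_2$ so large that $C_2-\kappa>\sigma_0+2$, with $\sigma_0$ as in (6.1).

We first claim that, for fixed real $\tau$ and $n\to\infty$,
$$z_n\big(T_n(\pm R_ne^{i\tau/R_n})\big)\to W(C_2-\kappa+i\tau).\tag{7.1}$$
Let $\Pi$ be the rectangle $|\operatorname{Re}\sigma-C_2+\kappa|\le1$, $|\operatorname{Im}\sigma|\le|\tau|+1$. For small complex $\delta$, let $W_\delta$ solve $W_\delta'=B(W_\delta)$ with $F(W_\delta(\sigma_0))=\sigma_0$. By holomorphic dependence on parameters, $W_\delta(\sigma)$ is jointly holomorphic for $\sigma$ near $\Pi$ and $\delta$ near $0$, and $W_0=W$.

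For large $n$ and real $T\in\log n+\kappa+\Pi$, formula (4.2) gives
$$z_n(T)=W_{\delta(T)}\big(T+G_n(T)-\kappa-\log n\big).$$
By the identity theorem, this holds on all of $\log n+\kappa+\Pi$. By (4.3), $G_n\to0$ and $T_n(X)-X\to0$ uniformly. Since $z_n$ is even in $T$, (7.1) follows.

Put
$$\Phi_n(X)=n^3X^{3+2m}(\Delta_{n+1}-\Delta_n)(X),\qquad c_*=-2A_2^{m+1}\Omega_m.$$
On $|X|=R_n$, equations (3.3), (4.1) and (4.4) give
$$\Phi_n(X)=c_*\big(1+O(1/\log n)\big)\,\frac{Bw^k}{B_0}\big(z_n(T_n(X))\big)+O\big(n^{-1}(\log n)^{2m+2}\big).$$
By (3.4) and (4.5), $|\Phi_n(\pm R_ne^{i\tau/R_n})|\le C(1+|\tau|)^{-2}$. By (7.1), both of these values tend to $c_*\,\mathsf w(C_2-\kappa+i\tau)^k$.

Let $\ell=j-4-2m$. Cauchy's formula reads
$$\frac{n^3a_{n,j}}{R_n^\ell}=\frac1{2\pi}\int_{-\pi R_n/2}^{\pi R_n/2}\Big[\Phi_n(R_ne^{i\tau/R_n})-(-1)^j\Phi_n(-R_ne^{i\tau/R_n})\Big]e^{i(\ell+1)\tau/R_n}\,d\tau.$$
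The right side is bounded uniformly in $n$ and $j$. If $j\to\infty$ and $\ell/R_n\to2$, dominated convergence shows that it equals
$$2c_*e^{2\kappa-2C_2}\langle w^k\rangle\,\mathbf 1_{j\text{ odd}}+o(1).$$

Comparison with the Gamma integral gives
$$\sum_nn^{-3}R_n^\ell\sim e^{2C_2}\int_0^\infty e^{-2t}t^\ell dt=e^{2C_2}\frac{\ell!}{2^{\ell+1}}.$$
For each $\varepsilon>0$, the terms with $|R_n/\ell-\frac12|>\varepsilon$ contribute a vanishing fraction of this sum. The term $c_j=O(R_{n_0}^j)$ in (4.8) is negligible. Therefore
$$A_j=\frac{\ell!}{2^\ell}\big(\Sigma\,\mathbf 1_{j\text{ odd}}+o(1)\big),\qquad\Sigma=-2A_2^{m+1}e^{2\kappa}\Omega_m\langle w^k\rangle\ne0.$$
For $m=0$, Lemma 8 gives $\Sigma=-A_2e^{2\kappa}S(q)/12$.

The derivative of order $3+2m$ of the Borel transform is
$$\sum_{\ell\ge0}\big(\Sigma\,\mathbf 1_{\ell\text{ odd}}+o(1)\big)(u/2)^\ell.$$
It has radius of convergence $2$, and it is unbounded as $u\to\pm2$ along $(-2,2)$. This proves (a) and (b), and divergence for $q\ne1$.

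### 7.2 Convergence for $q=1$

This case can also be treated with Štampach's explicit formulas [11]. We give a direct proof.

For $q=1$, the flow $\phi_t$ is the Möbius action of $e^{t\mathbf B}$, where
$$\mathbf B=\begin{pmatrix}1/2&-1\\1/\Lambda&-1/2\end{pmatrix},\qquad\mathbf B^2=-\omega^2I,\qquad\omega^2=\frac1\Lambda-\frac14.$$
The step (2.2) is the action of a matrix $\mathbf M_n=e^{h_n\mathbf B}+O(n^{-2})$ in $SL_2(\mathbb C)$, holomorphic in $\delta$. On a fixed small $\delta$-disc, $\|n^{\pm\mathbf B}\|\le Cn^{1/5}$. So the matrices $\mathbf Z_n=n^{-\mathbf B}\mathbf M_{n-1}\cdots\mathbf M_1$ satisfy $\mathbf Z_{n+1}=(I+O(n^{-8/5}))\mathbf Z_n$. Hence $\mathbf Z_n=\mathbf Z+O(n^{-3/5})$, with $\mathbf Z(\delta)\in SL_2(\mathbb C)$ holomorphic.

At $\delta=\delta_N$, the condition $y_N=1/N$ gives $(1,0)N^{\mathbf B}\mathbf Z(\Lambda,1)^{\mathsf T}=O(N^{-2/5})$. That is,
$$f_1(\delta)\cos(\omega\log N)+f_2(\delta)\frac{\sin(\omega\log N)}\omega=O(N^{-2/5}).$$
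Here $f_1,f_2$ are holomorphic. They do not both vanish at $0$, since $(1,0)$ and $(1,0)\mathbf B$ are linearly independent.

By Theorem 1, $\omega\log N=\pi+O(\omega)$. Thus $f_2(0)=0$ would force $f_1(0)=0$. So $f_2(0)\ne0$, and
$$\omega\log N+\arctan(\omega f_1/f_2)=\pi+O(N^{-2/5}).$$
By the implicit function theorem, $\delta_N$ equals a function of $1/(\log N+\kappa)$ that is holomorphic at $0$, up to $O(N^{-2/5})$. The Taylor coefficients of this function must be the $A_j$. This proves (c). ∎
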